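\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\rhd@}{}
\newcommand{\rd}{\operatorname{rhd}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\m}{\setminus}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}

\begin{document}

\title[The Lefschetz principle in any codimension]{The Lefschetz principle for moving subvarieties of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

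\begin{abstract}
We extend the Barth--Larsen theorem from projective space to arbitrary complex algebraic varieties, possibly singular and non-compact, for subvarieties which move freely and have ample or $k$-ample normal bundle. The result holds for homotopy groups, in the full classical range. We also show that the first module of vanishing cycles is generated by the images of variation maps.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about slicing a variety by a family of subvarieties of arbitrary codimension. Tib\u ar \cite{Ti} showed that the two Lefschetz theorems survive when hyperplanes in projective space are replaced by a pencil of hypersurfaces on a singular, non-compact space $X=Y\m V$. We prove both theorems in higher codimension, where the slices are no longer given by equations.

The model is the theorem of Barth and Larsen \cite{Ba, BL, La}. If $Z\subset\bP^n$ is a submanifold of dimension $d$, then
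\[ \pi_i(\bP^n,Z)=0 \quad\text{for } i\le 2d-n+1. \]
For $d=n-1$ this is the First Lefschetz Theorem. Sommese \cite{So} extended it to homogeneous manifolds, under a positivity assumption on the normal bundle of $Z$. The transitive group action is essential in these arguments. From the viewpoint of Hartshorne's book \cite{Ha}, one would like to assume something about $Z$ and its infinitesimal neighbourhoods, and nothing about the ambient space.

We take here {\em any} algebraic manifold $M$ of dimension $n$, and a compact submanifold $Z$ of dimension $d$ with ample normal bundle $N$. We ask that $Z$ {\em moves freely}, which means that its deformations displace each of its points in every normal direction. This holds on a homogeneous manifold. It also holds if $M$ is quasi-projective, $N$ is globally generated and $H^1(Z,N)=0$. We prove that
\begin{equation}\label{eq:intro}
 \pi_i(U,Z)=0 \quad\text{for } i\le 2d-n+1,
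\end{equation}
for every small enough Zariski neighbourhood $U$ of $Z$. One cannot always take $U=M$, since $M$ may be blown up away from $Z$. For projective $M$ we find the exact obstruction: if $0\le j\le 2d-n+1$, then
\begin{quote}
{\em the pair $(M,Z)$ is $j$-connected if and only if $Z$ meets every subvariety of $M$ of codimension at most $j/2$.}
\end{quote}

Both statements follow from Theorem \ref{t:main}, which allows singularities, non-compact slices and $k$-ample normal bundles. That theorem also describes the kernel of $H_*(Z)\to H_*(U)$ in the first degree where it can be non-zero, for $Z$ general in its family. The description uses the variation maps of \S\ref{ss:var}. The role of the axis of a pencil is played by the intersection of two members of the family.

The proof has three steps. We first use vanishing cycles to show that the low-degree cohomology of the slices does not jump, however singular they become. This gives a Lefschetz theorem on the total space of the family. We then have to descend to the ambient space. In the absence of a transitive group the evaluation map is not a fibration, and we have no control on its fibres. We overcome this by an induction on the degree which treats all constructible coefficients at once. Finally, the fundamental group is handled by descending a covering space, with the help of the family of all axes.

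In \S\ref{s:further} we derive the two statements above. In \S\ref{s:group} we apply them to submanifolds transversal to the orbits of a group action. For toric varieties this lifts Zintl's theorem \cite{Zi} from complex cohomology to homotopy. Earlier work is discussed in Note \ref{n:hist}.

\section{Free systems and variation maps}\label{s:free}

A variety is a reduced separated scheme of finite type over $\mathbb C$, not necessarily irreducible. Topological notions refer to the classical topology. ``General'' means ``in a non-empty Zariski open subset''.

\subsection{Free systems of subvarieties}

\begin{definition}\label{d:free}
A {\em free system} of codimension $r\ge1$ on a variety $Y$ consists of a smooth irreducible variety $S$ and a closed subscheme $\cZ\subset Y\times S$ such that:
\begin{itemize}
\item the projection $q:\cZ\to S$ is proper;
\item the projection $e:\cZ\to Y$ is smooth and surjective, of relative dimension $\delta:=\dim S-r$.
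\end{itemize}
Its {\em members} are the fibres $Z_s:=q^{-1}(s)$, viewed in $Y$.
\end{definition}

The members are compact and locally defined in $Y$ by $r$ equations. They may be singular. Locally, $e$ is the projection of a product of an open subset of $Y$ by a ball.

The fibre $e^{-1}(y)$ is a submanifold of $S$ of codimension $r$. For $y\in Z_s$, we denote its conormal space at $s$ by $N^*_{y,s}\subset T^*_sS$.

\begin{definition}\label{d:ample}
Let $k\ge0$. The system is {\em $k$-ample} if, for every $s\in S$ and every non-zero $\xi\in T_s^*S$,
\[ \dim\{y\in Z_s \mid \xi\in N^*_{y,s}\}\le k. \]
\end{definition}

The duals of the spaces $N^*_{y,s}$ form a vector bundle $N_s$ on $Z_s$, generated by $T_sS$. It is the normal bundle when $Z_s$ is regularly embedded in codimension $r$. The sets in Definition \ref{d:ample} are the fibres of the induced map from the projective bundle of $N_s$ to projective space. So the condition says that each $N_s$ is $k$-ample in the sense of Sommese, and $0$-ample means ample.

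We shall use two constructions. First, if $f:Y_1\to Y$ is proper with fibres of dimension $\le l$, a $k$-ample free system pulls back to a $(k+l)$-ample free system on $Y_1$. Second,
\begin{equation}\label{eq:axes}
 \cZ\times_Y\cZ\subset Y\times(S\times S)
\end{equation}
is a free system of codimension $2r$, whose members are the {\em axes} $Z_s\cap Z_t$. Its conormal spaces are $N^*_{y,s}\oplus N^*_{y,t}$. It is again $k$-ample, because a non-zero covector on $S\times S$ has a non-zero component.

Shrinking $S$ loses only a small part of $Y$:

\begin{lemma}\label{l:shrink}
Suppose that the system is $k$-ample, and let $S'\subset S$ be a non-empty Zariski open subset. Then $B:=Y\m e(q^{-1}(S'))$ has dimension at most $r+k-1$.
\end{lemma}

\begin{proof}
The set $B$ is Zariski closed. If it is not empty, let $T$ be an irreducible component of $e^{-1}(B)$ of dimension $\dim B+\delta$. Its image $q(T)$ is a proper closed subvariety of $S$. Take a general $s\in q(T)$ and a covector $\xi\ne0$ conormal to $q(T)$ at $s$.

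Since $e$ is smooth, $T$ contains the germ of the fibre of $e$ through each of its points. Hence $\xi\in N^*_{y,s}$ whenever $(y,s)\in T$. It follows that $\dim B+\delta\le \dim q(T)+k\le\dim S-1+k$.
\end{proof}

\subsection{Variation maps}\label{ss:var}

Fix $s\in S$ and put $I_s:=e^{-1}(Z_s)\subset\cZ$. The fibre of the pair $(\cZ,I_s)$ over $t\in S$ is $(Z_t,Z_t\cap Z_s)$. For a semialgebraic path $\gamma:[0,1]\to S$ with $\gamma(0)=s$, let $(\cZ_\gamma,I_\gamma)$ be the pull-back of this pair to $[0,1]$. We call {\em variation map} along $\gamma$ the composition
\[ \var_\gamma: H_{i+1}(\cZ_\gamma,I_\gamma)\xrightarrow{\ e_*\ }H_{i+1}(Y,Z_s)\xrightarrow{\ \partial\ }H_i(Z_s), \]
with integer coefficients. Its image consists of cycles which vanish in $Y$.

Suppose that $\gamma$ is a loop and that the pair is topologically trivial over $]0,1[$, with fibre $(Z_t,Z_t\cap Z_s)$. Then $\cZ_\gamma\m I_\gamma$ is the product of $Z_t\m Z_s$ by an open interval, and the map takes the familiar form
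\[ \var_\gamma : H_i(Z_t,Z_t\cap Z_s)\to H_i(Z_s). \]
Unlike the axis of a pencil, our axis moves with $t$ and may degenerate. This is why we allow paths which are not loops.

\section{The Main Theorem}\label{s:main}

Singularities enter through Grothendieck's rectified homotopical depth. We use its description by Hamm and L\^e \cite{HL}.

\begin{definition}
We write $\rd X\ge n$ if, for a Whitney stratification of $X$, the link of every stratum of dimension $j$ is $(n-j-2)$-connected. Here $(-1)$-connected means non-empty, and there is no condition for $j\ge n$.
\end{definition}

By \cite{HL}, this is independent of the stratification, and it holds for local complete intersections of pure dimension $n$. By removing strata one at a time, one sees that it implies:
\begin{equation}\label{eq:remove}
 (X,X\m B) \text{ is $(n-\dim B-1)$-connected, for $B\subset X$ Zariski closed.}
\end{equation}

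\begin{theorem}\label{t:main}
Let $\{Z_s\}_{s\in S}$ be a free system of codimension $r$ on a variety $Y$. Let $V\subset Y$ be a closed subvariety, and put $X:=Y\m V$ and $X_s:=Z_s\cap X$. Assume that:

\smallskip
\noindent{\bf (C1)} \ the system is $k$-ample;

\noindent{\bf (C2)} \ $\rd X\ge n$.
\smallskip

\noindent Let $m:=n-2r-k+1\ge0$. Then:
\begin{enumerate}
\item[(a)] The pair $(X,X_s)$ is $m$-connected for general $s$. If $V=\emptyset$, this holds for every $s\in S$.
\item[(b)] If $V=\emptyset$ and $s$ is general, the kernel of the surjection $H_m(Z_s)\to H_m(Y)$ is generated by the images of the maps $\var_\gamma$.
\end{enumerate}
\end{theorem}

\begin{note}
The value of $m$ cannot be raised. For the translates of the Segre variety $\bP^1\times\bP^2\subset\bP^5$ we have $m=2$, and the kernel in (b) has rank one. For $r=1$, freeness excludes base points, so the theorem does not contain the results of \cite{Ti} on singularities in the axis.
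\end{note}

\begin{note}\label{n:hist}
For homogeneous ambient spaces and maps to them, see \cite{So, FL1, Ok}, and \cite{Ly} for constructible coefficients on projective space. Goldstein \cite{Go} proved a second Lefschetz theorem for intersections in certain homogeneous spaces.

In an arbitrary projective manifold, Napier and Ramachandran \cite{NR} showed that an ample normal bundle forces the image of $\pi_1(Z)$ to have finite index. Connectedness and surjectivity on $\pi_1$ for members of families are studied in \cite{Ko, KL, Hal}. Results of Barth type on toric and spherical varieties appear in \cite{Zi, Lat}. We know of no earlier theorem on higher homotopy groups which requires neither homogeneity nor a description of $Z$ by special equations.

The idea of spreading the cohomology of $Z$ over a family of translates is Barth's \cite{Ba}. Proposition \ref{p:const} rests on the sheaf version of the Kato--Matsumoto bound \cite{KM}. For hyperplanes it is a well-known property of the Radon transform \cite{Br}.
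\end{note}

\subsection{Proof of Theorem \ref{t:main}}

By a {\em complex} we mean a bounded complex of sheaves of abelian groups whose cohomology sheaves are locally constant on the strata of a complex Whitney stratification. On a variety, the stratification is required to be algebraic. The stalks need not be finitely generated, which matters because we use infinite coverings. Such complexes are called weakly constructible, and they are stable under the usual operations \cite[Theorems 2.5 and 2.6]{MS}.

We say that $F$ has {\em depth} $\ge a$ if $i_W^!F$ lies in degrees $\ge a-\dim W$ for every stratum $W$, with inclusion $i_W$. This is the condition $F\in{}^pD^{\ge a}$, and it does not depend on the stratification. We use the following standard facts; see \cite[Chapters 4 and 6]{Sc} and \cite[\S\S 2 and 4]{MS}.

\smallskip
\noindent{\bf (F1)} A complex of depth $\ge a$ whose support has dimension $\le b$ lies in degrees $\ge a-b$.

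\smallskip
\noindent{\bf (F2)} Let $F$ have depth $\ge a$ and let $f$ be a holomorphic function. Then the complex of vanishing cycles $\phi_fF:=(R\Gamma_{\{\re f\ge0\}}F)|_{f=0}$ has depth $\ge a$, and $F|_{f=0}$ has depth $\ge a-1$.

\smallskip
\noindent{\bf (F3)} Direct images commute with smooth base change. Pull-back by a smooth map of relative dimension $\delta$ raises the depth by $\delta$.

\smallskip
\noindent{\bf (F4)} Let $f:T\to T'$ be a morphism of varieties over $S$, and fix a stratification of $T$. For general $s$, and for all complexes $F$ adapted to this stratification, $Rf_*F$ commutes with restriction to the fibres over $s$.

\smallskip
For (F4), one factors $f$ into an open immersion and a proper map. One then uses generic topological triviality \cite[Corollaire 5.1]{Ve} and proper base change.

Call a sheaf {\em separated} if the set where a local section has non-zero germ is always open. That set is closed in any case. So, on a connected open set, a section of a separated sheaf which vanishes at one point vanishes everywhere. Locally constant sheaves are separated.

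From now on the system is $k$-ample.

\begin{proposition}\label{p:const}
Let $\Omega\subset S$ be open in the classical topology. Let $F$ be a complex on $q^{-1}(\Omega)$ of depth $\ge a+\delta$, adapted to the pull-back by $e$ of a stratification of $Y$. Put $c:=a-r-k$. Then $R^iq_*F$ is locally constant for $i<c$ and separated for $i=c$.
\end{proposition}

\begin{proof}
Put $G:=Rq_*F$ and $\cH^i:=R^iq_*F$. Let $g$ be a holomorphic function near $t\in\Omega$, with $g(t)=0$ and without critical points.

Consider a point $(y,t')\in\cZ$ with $g(t')=0$ and $dg(t')\notin N^*_{y,t'}$. Near this point, $\cZ$ is the product of an open subset of $Y$ by a ball on which $g\circ q$ is a coordinate. Moreover $F$ is pulled back from the first factor. Hence $\phi_{g\circ q}F$ vanishes there.

By $k$-ampleness, the support of $\phi_{g\circ q}F$ therefore has dimension at most $\dim S-1+k$. By (F1) and (F2), this complex lies in degrees
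\[ \ge a+\delta-(\dim S-1+k)=c+1. \]
Since $q$ is proper, we conclude that
\begin{equation}\label{eq:van}
 (R\Gamma_{\{\re g\ge0\}}G)_t=R\Gamma(Z_t,\phi_{g\circ q}F)\ \text{ lies in degrees }\ge c+1.
\end{equation}

We now argue by descending induction on the dimension of the strata of a stratification adapted to $G$. There is nothing to prove on the open strata. Let $t$ lie in a stratum $\Sigma$ of positive codimension. Choose coordinates centred at $t$ in which $\Sigma$ is linear, and let $g$ be a coordinate vanishing on $\Sigma$. Let $B$ be a small ball around $t$. Then $H^i(B,G)=\cH^i_t$, and the proposition holds on the connected set $B\m\Sigma$.

The half-ball $H:=B\cap\{\re g<0\}$ is contractible and misses $\Sigma$. The sheaves $\cH^i$ with $i<c$ are constant on it, so $H^i(H,G)=H^0(H,\cH^i)$ for $i\le c$. By \eqref{eq:van}, the restriction
\[ \cH^i_t=H^i(B,G)\longrightarrow H^0(H,\cH^i) \]
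is bijective for $i<c$ and injective for $i=c$.

Consider the natural morphism from the constant sheaf $\cH^i_t$ on $B$ to $\cH^i$. It is bijective along $B\cap\Sigma$. For $i<c$ it is bijective on $H$, hence on $B\m\Sigma$. For $i=c$, a non-zero element of $\cH^c_t$ gives a section which is non-zero on $H$, hence nowhere zero on $B\m\Sigma$. This proves both claims at $t$.
\end{proof}

The next result is the cohomological form of the theorem. It needs no assumption on the singularities of $Y$.

\begin{proposition}\label{p:coh}
Let $P$ be a complex of depth $\ge a$ on $Y$. Then, for every $s\in S$,
\[ H^i(Y,Z_s;P)=0\quad\text{for } i\le \mu:=a-2r-k+1. \]
\end{proposition}

\begin{proof}
{\em Step 1: the total space.} Let $P_s$ be the extension by zero of $P|_{Y\m Z_s}$. Since $Z_s$ is locally defined by $r$ equations, (F2) shows that $P|_{Z_s}$ has depth $\ge a-r$. The triangle $P|_{Z_s}[-1]\to P_s\to P$ then shows that $P_s$ has depth $\ge a-r+1$. We apply Proposition \ref{p:const} to $e^*P_s$, and put
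\[ G_s:=Rq_*e^*P_s. \]
The sheaves $\cH^i(G_s)$ are locally constant for $i<\mu$ and separated for $i=\mu$.

The stalk of $G_s$ at the point $s$ is zero, because $P_s$ vanishes on $Z_s$. As $S$ is connected, $G_s$ lies in degrees $\ge\mu$, and $\cH^\mu(G_s)$ has no non-zero global section. Hence
\begin{equation}\label{eq:total}
 H^i(\cZ,I_s;e^*P)=H^i(S,G_s)=0\quad\text{for } i\le\mu.
\end{equation}

{\em Step 2: descent, for general $s$.} Define a complex $Q$ on $Y$ by the triangle
\[ P\to Re_*e^*P\to Q\xrightarrow{+1}. \]
We claim that $Q$ again has depth $\ge a$. Let $W$ be a stratum of a stratification adapted to the three complexes, and let $e_W$ be the restriction of $e$ over $W$. Put $K:=i_W^!P$, which lies in degrees $\ge b:=a-\dim W$. Since $e$ is smooth, $i_W^!$ turns the first arrow of the triangle into
\[ K\to Re_{W*}e_W^*K. \]
The target lies in degrees $\ge b$. In degree $b$ the arrow is $\cH^bK\to e_{W*}e_W^*\cH^bK$, which is injective because $e_W$ is surjective. So $i_W^!Q$ lies in degrees $\ge b$, as claimed.

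Let $p_1,p_2:\cZ\times_Y\cZ\to\cZ$ be the projections. By (F3), we have $e^*Re_*e^*P=Rp_{1*}p_2^*e^*P$. We view $p_1$ as a morphism over $S$, by means of $q$. Its fibre over $s$ is $e:I_s\to Z_s$. By (F4), for general $s$, the restriction of $Re_*e^*P$ to $Z_s$ is the direct image of $e^*P|_{I_s}$. We thus obtain, for general $s$, exact sequences
\begin{equation}\label{eq:exact}
 H^{i-1}(Y,Z_s;Q)\to H^i(Y,Z_s;P)\xrightarrow{\ e^*\ }H^i(\cZ,I_s;e^*P).
\end{equation}

We now prove, by induction on $i\le\mu$, that for every complex $P$ of depth $\ge a$ the middle group vanishes for general $s$. The open set of such $s$ may depend on $P$. For $i<a-\dim Y$ this follows from (F1). In the inductive step, the left group vanishes by the hypothesis applied to $Q$, and the right group vanishes by \eqref{eq:total}.

{\em Step 3: all $s$.} Restriction defines a morphism from the constant sheaf $H^i(Y,P)$ on $S$ to $R^iq_*e^*P$, whose stalk at $s$ is $H^i(Z_s,P)$. By Step 2, at a general point this morphism is bijective for $i<\mu$ and injective for $i=\mu$. We have $\mu\le a-r-k$. So, by Proposition \ref{p:const}, the target is locally constant for $i<\mu$ and separated for $i=\mu$. The same bijectivity and injectivity therefore hold at every point.
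\end{proof}

\begin{corollary}\label{c:loc}
Assume {\rm (C1)} and {\rm (C2)}. For general $s$, and for every $s$ if $V=\emptyset$, we have $H^i(X,X_s;\cL)=0$ for all $i\le m$ and all local systems $\cL$ of abelian groups on $X$.
\end{corollary}

\begin{proof}
By (C2), $\cL$ has depth $\ge n$. Let $\iota:X\to Y$ be the inclusion. Then $R\iota_*\cL$ also has depth $\ge n$, since $i_W^!R\iota_*\cL=0$ for the strata $W\subset V$. By (F3) and (F4), its restriction to $Z_s$ is the direct image of $\cL|_{X_s}$, for $s$ in a Zariski open set independent of $\cL$. We conclude by Proposition \ref{p:coh}.
\end{proof}

We shall use the following remark several times. It is proved by taking the direct image of $\bZ$ from the universal covering.

\smallskip
\noindent{\bf (F5)} Let $A\subset A'$ be locally contractible spaces, with $A$ connected and non-empty. If $H^0(A',\cL)\to H^0(A,\cL)$ is bijective for every local system $\cL$ on $A'$, then $A'$ is connected and $\pi_1(A)\to\pi_1(A')$ is onto.

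\smallskip
We may treat the connected components of $X$ separately, so let $X$ be connected. Corollary \ref{c:loc} and (F5) prove part (a) of the theorem for $m\le1$. For $m\ge2$ they show that $X_s$ is connected and that $\pi_1(X_s)\to\pi_1(X)$ is onto. Local systems on $X$ cannot detect a perfect kernel, so injectivity needs another argument.

\begin{proposition}\label{p:pi1}
Assume {\rm (C1)}, {\rm (C2)} and $m\ge2$. Then $\pi_1(X_s)\to\pi_1(X)$ is bijective for general $s$, and for every $s$ if $V=\emptyset$.
\end{proposition}

\begin{proof}
{\em Step 1: reduction.} Fix a Whitney stratification of $Y$, with connected strata, such that $V$ is a union of strata. Choose a non-empty Zariski open subset $S'\subset S$ over which $q$ is topologically locally trivial, compatibly with the preimages of the strata \cite{Ve}. We may take $S'$ aspherical, by the existence of Artin neighbourhoods \cite[Expos\'e XI]{SGA}.

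By Lemma \ref{l:shrink} and \eqref{eq:remove}, the pair $(X,X\cap e(q^{-1}S'))$ is $(n-r-k)$-connected, and $n-r-k=m+r-1\ge2$. We may thus replace $S$ by $S'$ and $Y$ by $e(q^{-1}S')$, without changing $\pi_1(X)$.

The universal covering $\tilde S$ of $S$ is now contractible. Put
\[ \cX:=e^{-1}(X)\times_S\tilde S, \]
with its projection $\tilde e:\cX\to X$. Fix $s\in S$ and a lift of it, still denoted by $s$. The inclusion $X_s\subset\cX$ is a homotopy equivalence. Let $E\to\cX$ be the universal covering.

It suffices to show that $E$ is the pull-back of a covering of $X$. Indeed, a loop in $X_s$ which is trivial in $X$ then lifts to a loop in $E|_{X_s}$, and so it is trivial in $X_s$.

{\em Step 2: the gluing isomorphism.} Let $R:=\cX\times_X\cX$. It is an open subset of the pull-back $\bar R$ of the system \eqref{eq:axes} to $\tilde S\times\tilde S$. Denote the inclusion by $\iota$. The fibre of $R$ over $(s,s)$ is $X_s$.

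Let $\cL$ be a local system on $R$. Proposition \ref{p:const} is local on the base, so it applies to $R\iota_*\cL$, with $a=n$ and with $2r$ in place of $r$. Here $c=n-2r-k=m-1>0$. Hence the direct image of $\iota_*\cL$ on $\tilde S\times\tilde S$ is locally constant, and therefore constant.

Its group of global sections is $H^0(R,\cL)$. Its stalk at $(s,s)$ is $H^0(Z_s,\iota_*\cL)$. Along $Z_s$, the pair $(\bar R,R)$ is locally the product of $(Z_s,X_s)$ by a ball. This is because $p_1$ is smooth, with the diagonal as a section, and $q$ is locally trivial. So this stalk is $H^0(X_s,\cL)$. By (F5),
\begin{equation}\label{eq:R}
 R \text{ is connected and } \pi_1(X_s)\to\pi_1(R) \text{ is onto.}
\end{equation}

The two projections $R\to\cX$ agree on $X_s$, so they induce the same homomorphism on $\pi_1(R)$. We get an isomorphism of coverings
\[ \theta:p_1^*E\to p_2^*E \]
which is the identity over $X_s$. It is the identity over the whole diagonal, since the diagonal is connected.

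{\em Step 3: the cocycle condition.} Let $W$ be an open stratum of $X$. It is a connected manifold of dimension $\ge n$, so \eqref{eq:R} also holds with $W$ in place of $X$. Thus the part of $R$ over $W$ is a connected complex manifold.

Let $W'\subset W$ be a dense Zariski open subset over which $e$, and hence $\tilde e$, is a topological fibre bundle. Let $\Phi$ be the fibre of $\tilde e$ there. The part of $R$ over $W'$ is still connected, and it is a bundle with fibre $\Phi\times\Phi$. So $\pi_1(W')$ acts transitively on $\pi_0(\Phi)\times\pi_0(\Phi)$. As it preserves the diagonal, $\Phi$ is connected. Hence the fibres of $\tilde e$ are connected over a dense subset of $X$.

The identity $\theta_{23}\theta_{12}=\theta_{13}$ holds on an open and closed subset of $\cX\times_X\cX\times_X\cX$ which contains the small diagonal. Each connected component of this triple product has open image in $X$. It therefore contains a whole connected fibre $\tilde e^{-1}(x)^3$, and so it meets the small diagonal. The identity thus holds everywhere. Since $\tilde e$ is surjective and has local sections, $E$ descends to $X$. This proves the claim for general $s$.

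{\em Step 4: all $s$, when $V=\emptyset$.} We return to the original $S$. Given $s$, take a ball $B$ around it, small enough for $Z_s\subset q^{-1}(B)$ to be a homotopy equivalence. Let $t\in B$ be general. Proposition \ref{p:const} applies to every local system on $q^{-1}(B)$, with $c=n-r-k>0$. By (F5), the first arrow in
\[ \pi_1(Z_t)\to\pi_1(q^{-1}(B))\xrightarrow{\ e_*\ }\pi_1(Y) \]
is onto. The composition is bijective, so the second arrow is bijective too.
\end{proof}

We can now finish part (a), for $m\ge2$. Let $\tilde X\to X$ be the universal covering. By Proposition \ref{p:pi1}, the preimage $\tilde X_s$ of $X_s$ is connected and simply connected. Apply Corollary \ref{c:loc} to the direct image of $\bQ/\bZ$ from $\tilde X$. Since
\[ H^i(\tilde X,\tilde X_s;\bQ/\bZ)=\operatorname{Hom}(H_i(\tilde X,\tilde X_s),\bQ/\bZ), \]
we get $H_i(\tilde X,\tilde X_s)=0$ for $i\le m$. The relative Hurewicz theorem gives (a).

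For part (b), it is enough to show that the images of the groups $H_{m+1}(\cZ_\gamma,I_\gamma)$ generate $H_{m+1}(Y,Z_s)$. Dually, let $P$ be the constant sheaf $\bQ/\bZ$, and let $u\in H^{m+1}(Y,Z_s;P)$ vanish on all the pairs $(\cZ_\gamma,I_\gamma)$. We must prove that $u=0$.

We keep the notation of the proof of Proposition \ref{p:coh}, with $a=n$ and $\mu=m$. That proposition gives $H^m(Y,Z_s;Q)=0$. By \eqref{eq:exact}, it suffices to prove that $e^*u\in H^{m+1}(S,G_s)$ is zero. Since $G_s$ lies in degrees $\ge m$, there is an exact sequence
\[ 0\to H^1(S,\cH^m(G_s))\to H^{m+1}(S,G_s)\to H^0(S,\cH^{m+1}(G_s)), \]
and a similar one over $[0,1]$ for each path $\gamma$. By proper base change, $\gamma^*e^*u=0$.

Every point of $S$ lies on some $\gamma$, so $e^*u$ maps to zero in the last group. It is therefore the class of a torsor $\cT$ under $\cH^m(G_s)$, and each $\gamma^*\cT$ is trivial. In other words, each path $\gamma$ lifts to the \'etal\'e space of $\cT$. The lift is unique, since $\cH^m(G_s)$ is separated and the stalk $\cT_s$ is a single point.

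If two paths $\gamma_1,\gamma_2$ go from $s$ to $t$, their lifts have the same endpoint, as one sees by lifting $\gamma_1$ followed by the reverse of $\gamma_2$. Call this endpoint $\sigma(t)\in\cT_t$. Prolonging a path by short segments shows that $\sigma$ agrees near $t$ with a local section. So $\sigma$ is a global section, $\cT$ is trivial and $u=0$. This completes the proof of Theorem \ref{t:main}. \qed

\section{Further results and particular cases}\label{s:further}

\subsection{A single subvariety}

Let $Z$ be a compact subscheme of a variety $M$, regularly embedded of codimension $r\ge1$, with normal bundle $N$. We say that $Z$ {\em moves freely} if it is the fibre $Z_0$ of a flat proper family $\cZ\subset M\times S$, with $S$ smooth, whose Kodaira--Spencer map $T_0S\otimes\mathcal O_Z\to N$ is onto.

If $M$ is quasi-projective, $N$ is globally generated and $H^1(Z,N)=0$, the Hilbert scheme provides such a family. Since $Z$ need not be reduced, the results below also apply to a subvariety some thickening of which satisfies their hypotheses.

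\begin{corollary}\label{c:single}
Suppose that $\rd M\ge n$, that $Z$ moves freely and that $N$ is $k$-ample. Let $m=n-2r-k+1\ge0$. Then $(U,Z)$ is $m$-connected for every small enough Zariski neighbourhood $U$ of $Z$.
\end{corollary}

\begin{proof}
Near $Z_0$, the subscheme $\cZ$ is locally defined by $r$ equations, and their derivatives along $S$ have rank $r$. So $e$ is smooth of relative dimension $\dim S-r$ along $Z_0$. By properness, smoothness and $k$-ampleness persist over a Zariski neighbourhood of $0$. After shrinking $S$, we have a $k$-ample free system on the open set $U_0:=e(\cZ)$.

Let $Z\subset U\subset U_0$, with $U$ Zariski open. The members contained in $U$ form a free system on an open subset $U_1\subset U$. By Theorem \ref{t:main}, $(U_1,Z)$ is $m$-connected. By Lemma \ref{l:shrink} and \eqref{eq:remove}, $(U,U_1)$ is $(n-r-k)$-connected, and $n-r-k\ge m$.
\end{proof}

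For $M$ smooth and $k=0$, this is statement \eqref{eq:intro}.

\subsection{The case of a projective manifold}

\begin{corollary}\label{c:iff}
In Corollary \ref{c:single}, let $M$ be a connected projective manifold of dimension $n$, and let $0\le j\le m$. Then $(M,Z)$ is $j$-connected if and only if $Z$ meets every irreducible closed subvariety of codimension at most $j/2$.
\end{corollary}

\begin{proof}
If $Z$ meets all these subvarieties, then $M\m U$ has real codimension greater than $j$. So $(M,U)$ is $j$-connected, and Corollary \ref{c:single} applies.

Conversely, let a subvariety of codimension $l\le j/2$ miss $Z$. Its class in $H^{2l}(M)$ is non-zero and restricts to zero on $Z$. So $(M,Z)$ is not $j$-connected.
\end{proof}

The condition is automatic if $b_{2l}(M)=1$ for $2l\le j$. Indeed, the class of such a subvariety is then a non-zero multiple of the $l$-th power of an ample class, and $l\le\dim Z$.

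\subsection{Nongeneric slices}

No transversality is needed in the following statement. It is Theorem \ref{t:main} for the pulled-back system.

\begin{corollary}
Let $\{Z_s\}$ be a $k$-ample free system of codimension $r$ on $Y$. Let $f:Y_1\to Y$ be proper, with fibres of dimension $\le l$, and let $\rd Y_1\ge n_1$. Then, for every $s$, the pair $(Y_1,f^{-1}(Z_s))$ is $(n_1-2r-k-l+1)$-connected. \qed
\end{corollary}

For the hyperplanes of $\bP^N$, this is the Lefschetz theorem for singular spaces, see \cite{GM, HL}. For the same system, the case $V\neq\emptyset$ of Theorem \ref{t:main} gives the Zariski--Lefschetz theorem on general hyperplane sections of quasi-projective varieties.

\section{Submanifolds transversal to a group action}\label{s:group}

Let a connected algebraic group $G$ act on an algebraic manifold $M$ of dimension $n$. We make no assumption on the orbits or on the stabilizers.

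\begin{proposition}\label{p:group}
Let $Z\subset M$ be a compact algebraic submanifold of dimension $d<n$, transversal to all the orbits, with $k$-ample normal bundle. Let $m=2d-n-k+1\ge0$. Then the union $G\cdot Z$ of the orbits which meet $Z$ is Zariski open, and the pair $(G\cdot Z,Z)$ is $m$-connected.
\end{proposition}

\begin{proof}
Take $S=G$ and $\cZ=\{(gz,g)\mid g\in G,\ z\in Z\}$. Then $e$ is the action map $G\times Z\to M$, which is smooth by transversality. All members have isomorphic normal bundles, so the system is $k$-ample. We apply Theorem \ref{t:main} to $Y=G\cdot Z$.
\end{proof}

For a transitive action we recover the theorems of Barth--Larsen and of Sommese, in the algebraic case. When there are finitely many orbits, as for spherical varieties, the homotopy groups and the integral homology of $Z$ in degrees $<m$ depend only on the list of orbits which $Z$ meets.

\begin{corollary}\label{c:toric}
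Let $M$ be a smooth projective toric variety of dimension $n$, given by a fan $\Delta$. Let $Z\subset M$ be a submanifold of dimension $d$, with $n/2\le d<n$, which has ample normal bundle and is transversal to the torus orbits. Let $\Delta_Z$ be the subfan of the cones whose orbits meet $Z$, and put $m=2d-n+1$. Then:
\begin{enumerate}
\item[(a)] the inclusion of $Z$ in the toric variety of $\Delta_Z$ is $m$-connected;
\item[(b)] $(M,Z)$ is $m$-connected if and only if $\Delta_Z$ contains all the cones of $\Delta$ of dimension at most $m/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Proposition \ref{p:group}. The complement of $G\cdot Z$ is the union of the orbit closures of the cones outside $\Delta_Z$, and the codimension of an orbit is the dimension of its cone. Part (b) follows as in Corollary \ref{c:iff}.
\end{proof}

In this setting Zintl \cite{Zi} computed the Hodge numbers $h^{p,q}(Z)$ for $p+q<m$. He also gave a criterion similar to (b), for complex cohomology. His criterion asks in addition that $Z$ meet the orbit closures of codimension less than $m/2$ in connected sets. Part (a), applied inside these orbit closures, shows that this is automatic.

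\begin{note}
Freeness is a real restriction. Fulton and Lazarsfeld \cite{FL2} found a submanifold with ample normal bundle no multiple of which moves. Our proof uses freeness both in Proposition \ref{p:const} and in the descent. We do not know whether \eqref{eq:intro} holds in its full range for every submanifold with ample normal bundle.
\end{note}

\end{document}
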